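# The large N limit of the N color model at all times: Schroedinger-Newton regime and decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$ color model of Newtonian gravity reduces to the Schroedinger-Newton model when $N\to\infty$ at fixed time. Here the limit is taken uniformly in time, with the unregularized Newton potential. For a particle prepared in the Schroedinger-Newton ground state, the physical state is proven to stay within trace distance $O(N^{-1/2})$ of an explicit Gaussian ensemble of localized states, and this order is sharp. The Schroedinger-Newton description holds if and only if $t=o(\sqrt N)$, after which the entropy grows as $3\ln(t/\sqrt N)$. For arbitrary Coulomb matter in a gravitationally bound state, no pure state approximates the physical one beyond a time of order $\sqrt N$.

---

De Filippo [1,2] proposed a non unitary model in which gravity acts between matter and an unobservable copy of it. Within a Gaussian approximation he found that a free body evolves into an ensemble of localized states with logarithmically growing entropy [2]. In Ref. [3] he replaced the two copies by $N$ "colors" and argued, by functional integration, that the limit $N\to\infty$ is the Schroedinger-Newton (SN) model. Since SN dynamics keeps pure states pure, he concluded that this limit retains localization and loses decoherence.

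At fixed time this is a mean field limit for bosons, which is well understood. For the Newton potential, convergence was proven in Ref. [4] and rates in Refs. [5,6]. The optimal rate in $N$ is contained in the bound $Ce^{Ct}/N$ of Chen, Lee and Schlein [7], which is informative up to times of order $\ln N$. Expansions in $1/N$ exist for bounded potentials [8], and estimates for long or all times exist when the mean field solution disperses [9].

A self-bound state does not disperse, and translation invariance deprives it of a gap. Its center is expected to spread, as for one-dimensional quantum solitons [10]; Ref. [11] studies this for SN solitons by analytic approximations and simulations. The closest rigorous work is static: Brooks and Seiringer [12] determined the ground state energy up to $o(1)$ and constructed condensed approximate ground states. To our knowledge, the exact dynamics of a gravitationally self-bound state has not been controlled beyond logarithmic times.

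This paper finds the large $N$ behavior at all times for a particle in the SN ground state. The SN regime then lasts for a time of order $\sqrt N$, after which decoherence is of order one and follows an explicit law. We also show that no bound state, of any body, has a longer SN regime.

Consider $n$ particles with masses $m_j$, charges $q_j$ and any spins and statistics, and put $\hbar=1$. For this particle content the Hamiltonian of Ref. [3] is

$$
H=\sum_{\alpha=1}^N h_\alpha-\frac1{N-1}\sum_{\alpha<\beta}W_{\alpha\beta},\qquad W_{\alpha\beta}=G\sum_{j,l}\frac{m_jm_l}{|x_{j\alpha}-x_{l\beta}|}, \tag{1}
$$

where $h=\sum_jp_j^2/2m_j+\sum_{j<l}q_jq_l/|x_j-x_l|$ and Greek indices label colors. A normalized wave function $\phi$ gives the metastate $\Psi_t=e^{-itH}\phi^{\otimes N}$. Let $M_N^{(k)}(t)$ be its marginal on $k$ colors. The physical state is $M_N=M_N^{(1)}$, with entropy $S=-\mathrm{Tr}\,M_N\ln M_N$. The conserved energy is $N\mathcal E(\phi)$, where

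$$
\mathcal E(\phi)=\langle\phi,h\phi\rangle-\tfrac12\langle\phi\otimes\phi,W_{12}\,\phi\otimes\phi\rangle \tag{2}
$$

is the SN energy. We take $\phi\in H^1$ with $|x|\phi\in L^2$; the metastate then keeps these properties [13]. Throughout, $\|\cdot\|_1$ is the trace norm, $c$ and $C$ are positive constants independent of $N$, $k$ and $t\ge0$, and

$$
\tau=t/\sqrt N,\qquad \ell=1+\tau .
$$

For one spinless particle, choose units with $m=G=1$. Then $\mathcal E(u)=\frac12\|\nabla u\|^2-\frac12D(|u|^2)$, where $D(\rho)=\iint\rho(x)\rho(y)|x-y|^{-1}dx\,dy$. The minimum $e_0<0$ over normalized $u$ is attained exactly at the functions $e^{i\theta}Q_z$, where $Q_z=Q(\cdot-z)$ and $Q$ is a positive radial Schwartz function [14]. We use the stability inequality of Ref. [15], Lemma 2.6, which rests on Lenzmann's nondegeneracy theorem [16]: for every normalized $u\in H^1$,

$$
\mathcal E(u)-e_0\ge c\min_{\theta,z}\|u-e^{i\theta}Q_z\|_{H^1}^2 . \tag{3}
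$$

Put $P_z=|Q_z\rangle\langle Q_z|$ and $\sigma^2=\|\nabla Q\|^2/3$. With $g$ the standard Gaussian density on $\mathbb R^3$, define

$$
\Gamma^{(k)}_\tau=\int d\xi\,g(\xi)\,P_{\sigma\tau\xi}^{\otimes k},\qquad\Gamma_\tau=\Gamma_\tau^{(1)} . \tag{4}
$$

For $\phi=Q$ the SN model predicts the state $P_0=\Gamma_0$ at all times. Our results are the following.

**(A)** *For one particle with $\phi=Q$, and all $N\ge4$, $1\le k\le N$ and $t\ge0$,*

$$
\big\|M_N^{(k)}(t)-\Gamma^{(k)}_{t/\sqrt N}\big\|_1\le C\sqrt{k/N}. \tag{5}
$$

*For $k=1$ and large $N$, the supremum of the left side over $t$ is at least $cN^{-1/2}$. Moreover,*

$$
c\min(\tau^2,1)-CN^{-1/2}\le\|M_N(t)-P_0\|_1\le C\min(\tau^2,1)+CN^{-1/2}, \tag{6}
$$

$$
\mathrm{Tr}\,M_N(t)^2=\int d\xi\,g(\xi)\,\langle Q,Q_{\sqrt2\sigma\tau\xi}\rangle^2+O(N^{-1/2}), \tag{7}
$$

$$
3(1-CN^{-1/2})\ln(1+\tau)-C\le S\le3\ln(1+\tau)+C . \tag{8}
$$

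**(B)** *For any body, let $\phi$ be gravitationally bound, in the sense that $\mathcal E(\phi)<\inf\operatorname{spec}h$. There are $c$ and $C$, depending on the body and on $\phi$, such that for all $N\ge2$ and $t\ge C\sqrt N$,*

$$
\inf_{\|\psi\|=1}\big\|M_N(t)-|\psi\rangle\langle\psi|\big\|_1\ge c,\qquad S\ge c\ln(t/\sqrt N). \tag{9}
$$

Every body with an isolated internal ground state has such bound states. Indeed, spreading its center of mass over a large length $L$ costs a kinetic energy of order $L^{-2}$ and gains a gravitational energy of order $L^{-1}$.

We begin with (A). The plan is to read a center $z$ from the positions of half of the colors. Energy conservation will force the other half into $Q_z$, and Galilei invariance will determine the distribution of $z$. Using half of the particles as a classical source goes back to Lévy-Leblond [17], and conditioning on measured particles also underlies the de Finetti theorem of Ref. [18]. A center estimated from the particle positions is used in Ref. [12].

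For $\kappa\ge1$, split the Newton kernel as

$$
\frac1{|x|}=w_\kappa+v_\kappa,\qquad v_\kappa(x)=\frac{e^{-\kappa|x|}}{|x|} .
$$

Both parts have positive Fourier transforms, $0<w_\kappa\le w_\kappa(0)=\kappa$, and $\hat w_\kappa$ increases with $\kappa$. Let $D_\kappa$ and $D_v$ be the quadratic forms of $w_\kappa$ and $v_\kappa$, and put $\|\rho\|_*^2=D_1(\rho)$. Then $\|\rho\|_*^2\le D_\kappa(\rho)\le D(\rho)$, and $\|\rho\|_*$ is at most the total variation of $\rho$. Also

$$
\|Q_z^2-Q_{z'}^2\|_*\ge c\min(1,|z-z'|). \tag{10}
$$

To see this, note that the square of the left side is a positive multiple of $\int d\zeta\,\hat w_1|\widehat{Q^2}|^2\,[1-\cos\zeta\cdot(z-z')]$. This integral is positive for $z\ne z'$, has a nondegenerate minimum at $z=z'$, and has a positive limit at infinity.

Let $B$ consist of the first $b=\lceil N/2\rceil$ colors and $A$ of the other $a=\lfloor N/2\rfloor$. Write $Y=(x_\alpha)_{\alpha\in A}$ and $\mu_Y=a^{-1}\sum_{\alpha\in A}\delta_{x_\alpha}$. Let $X_A$, $X_B$ and $X$ be the mean positions of the colors in $A$, of those in $B$, and of all colors.

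Minimizing $\|\mu_Y-Q_z^2\|_*$ over $z$ amounts to maximizing $\int\Phi(x-z)\,d\mu_Y(x)$, where $\Phi=w_1*Q^2$ is continuous, takes values in $(0,1]$ and vanishes at infinity. The minimizers therefore form a nonempty compact set. Put $\epsilon_0=\|Q^2\|_*/2$. If the minimum is at most $\epsilon_0$, let $z(Y)$ be the lexicographically first minimizer. Otherwise let $z(Y)=X_A$. This is a measurable function, which shifts by $y$ when all positions shift by $y$. It satisfies

$$
\|\mu_Y-Q_{z(Y)}^2\|_*\le C\min_{z'}\|\mu_Y-Q_{z'}^2\|_*,\qquad |z(Y)|^2\le C\Big(1+\int|x|^2d\mu_Y\Big). \tag{11}
$$

The first bound holds because its left side never exceeds $2$. The second is clear when $z=X_A$. In the other case the Schwarz inequality gives $\int\Phi(x-z)\,d\mu_Y\ge\|Q^2\|_*^2-\epsilon_0\|Q^2\|_*=2\epsilon_0^2$. A ball of fixed radius around $z$ then has $\mu_Y$-mass at least $\epsilon_0^2$, which implies the bound.

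Next we extend (3) to a one-particle density matrix $\gamma$ with spatial density $\rho$. Define

$$
\mathcal E(\gamma)=\tfrac12\mathrm{Tr}(-\Delta)\gamma-\tfrac12D(\rho),\qquad\delta=\mathrm{Tr}\,(1-\Delta)P_z^\perp\gamma P_z^\perp,
$$

with $z=z(Y)$ and $P_z^\perp=1-P_z$. We claim that, for all $\gamma$ and $Y$,

$$
\delta\le C_0\Big[\mathcal E(\gamma)-e_0+\tfrac12\|\rho-\mu_Y\|_*^2\Big]. \tag{12}
$$

Diagonalize $\gamma=\sum_i\lambda_i|u_i\rangle\langle u_i|$ and put $\rho_i=|u_i|^2$. Let $d_i$ be the $H^1$ distance in (3) for $u_i$, attained at the center $z_i$. Then

$$
\mathcal E(\gamma)-e_0=\sum_i\lambda_i\Big[\mathcal E(u_i)-e_0+\tfrac12D(\rho_i-\rho)\Big]\ge c\sum_i\lambda_i\big[d_i^2+\|\rho_i-\rho\|_*^2\big].
$$

By (10), (11) and the triangle inequality,

$$
\min(1,|z-z_i|)\le C\|\mu_Y-Q_{z_i}^2\|_*\le C\big(\|\mu_Y-\rho\|_*+\|\rho-\rho_i\|_*+d_i\big).
$$

The operator $P_z^\perp$ is bounded on $H^1$ and annihilates $Q_z$, so $\|P_z^\perp u_i\|_{H^1}\le Cd_i+C\min(1,|z-z_i|)$. Squaring and summing with the weights $\lambda_i$ gives (12).

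The singular part of the potential needs a separate estimate. Let $\Xi\in H^1$ be a normalized symmetric state of the $b$ colors in $B$, with one-color marginal $\gamma$. We claim that

$$
\langle v_\kappa(x_1-x_2)\rangle_\Xi\le D_v(\rho)+C_1\kappa^{-1/2}(\delta+1/b), \tag{13}
$$

with $C_1$ independent of $\kappa$ and $z$. We use the projector method of Ref. [6], writing $P_{(\alpha)}$ for $P_z$ acting on color $\alpha$. Put $U=v_\kappa*Q_z^2$ and

$$
V_{12}=v_\kappa(x_1-x_2)-U(x_1)-U(x_2)+D_v(Q_z^2).
$$

Then $P_{(1)}V_{12}P_{(1)}=P_{(2)}V_{12}P_{(2)}=0$, and

$$
\langle v_\kappa(x_1-x_2)\rangle-D_v(\rho)=\langle V_{12}\rangle-D_v(\rho-Q_z^2)\le\langle V_{12}\rangle .
$$

We have $v_\kappa\le1/(\kappa|x|^2)$, $\|v_\kappa\|_{L^1}\le C\kappa^{-2}$ and $\|v_\kappa\|_{L^2}\le C\kappa^{-1/2}$. Hardy's inequality and the boundedness of $Q$ therefore give

$$
|V_{12}|\le C\kappa^{-1}(1-\Delta_\alpha)\quad(\alpha=1,2),\qquad\|V_{12}P_{(2)}\|\le\eta:=C\kappa^{-1/2}.
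$$

With $\Xi'=P_{(1)}^\perp\Xi+P_{(1)}P_{(2)}^\perp\Xi$ and $\chi_\beta=P_{(\beta)}^\perp V_{1\beta}P_{(1)}P_{(\beta)}\Xi$, color symmetry yields

$$
\langle V_{12}\rangle=\langle\Xi',V_{12}\Xi'\rangle+\frac2{b-1}\,\mathrm{Re}\sum_{\beta=2}^b\langle\chi_\beta,P_{(1)}^\perp\Xi\rangle .
$$

The first term is at most $C\delta/\kappa$, using $\Delta_1$ on the first piece of $\Xi'$ and $\Delta_2$ on the second. For the sum, $\|\chi_\beta\|\le\eta$, while for $\beta\ne\beta'$,

$$
|\langle\chi_\beta,\chi_{\beta'}\rangle|=|\langle P_{(\beta')}^\perp\chi_\beta,P_{(\beta)}^\perp\chi_{\beta'}\rangle|\le\eta^2\delta .
$$

The second term is thus at most $2\eta\sqrt\delta\,[\delta+1/(b-1)]^{1/2}$, and (13) follows.

Now let $\Psi\in H^1$ be any normalized symmetric metastate, and let $\mathbb E$ denote the average over $|\Psi|^2$. For almost every $Y$, normalizing $\Psi(\cdot,Y)$ gives a symmetric state of the colors in $B$. Let $\gamma_Y$, $\rho_Y$ and $\delta_Y$ be the corresponding quantities, and put $\omega=\mathbb E\,w_\kappa(x_1-x_2)$. By symmetry,

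$$
\mathbb E\iint w_\kappa(x-y)\rho_Y(x)\,dx\,d\mu_Y(y)=\omega,\qquad\mathbb E\,D_\kappa(\mu_Y)\le\omega+\kappa/a .
$$

Hence $\omega\le\mathbb E[D_\kappa(\rho_Y)-D_\kappa(\rho_Y-\mu_Y)]+\kappa/a$. We use this for $w_\kappa$, and (13) at fixed $Y$ for $v_\kappa$, to get

$$
\frac{\langle H\rangle}N\ge\mathbb E\Big[\mathcal E(\gamma_Y)+\tfrac12\|\rho_Y-\mu_Y\|_*^2-\frac{C_1}{2\sqrt\kappa}\Big(\delta_Y+\frac1b\Big)\Big]-\frac\kappa{2a}.
$$

Fix $\kappa$ so that $C_1\kappa^{-1/2}\le1/C_0$. By (12), the right side is at least $e_0+\mathbb E\,\delta_Y/(2C_0)-C/N$. Let $\Pi$ act on color 1 as $P_{z(Y)}$. We have proven, for every symmetric $\Psi\in H^1$,

$$
\|\Pi^\perp\Psi\|^2+\|\nabla_1\Pi^\perp\Psi\|^2\le\frac CN\,\langle\Psi,(H-Ne_0+C)\Psi\rangle . \tag{14}
$$

We apply (14) to $\Psi_t$, with $\Psi_0=Q^{\otimes N}$, and to the three components of

$$
\Theta_t=e^{-itH}\sqrt NX\Psi_0 .
$$

The metastate $\Psi_t$ has energy exactly $Ne_0$. To bound the energy of $\Theta_t$, use the stationary SN equation for $Q$. It gives $(H-Ne_0)\Psi_0=-(N-1)^{-1}\sum_{\alpha<\beta}\tilde V_{\alpha\beta}\Psi_0$, where $\tilde V$ is defined like $V$, with $1/|x|$ in place of $v_\kappa$ and $z=0$. The terms of this sum are mutually orthogonal and have bounded norm, so $\|(H-Ne_0)\Psi_0\|\le C$. A component $f$ of $\sqrt NX$ has $|\nabla f|=1$ and bounded fourth moment in $\Psi_0$. Therefore

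$$
\langle f\Psi_0,(H-Ne_0)f\Psi_0\rangle=\mathrm{Re}\langle f^2\Psi_0,(H-Ne_0)\Psi_0\rangle+\tfrac12\le C .
$$

From now on $\Omega$ stands for $\Psi_t$ or any component of $\Theta_t$. Conservation of norm and energy gives, for all $t$,

$$
\|\Omega\|\le C,\qquad\|\Pi^\perp\Omega\|+\|\nabla_1\Pi^\perp\Omega\|\le CN^{-1/2}. \tag{15}
$$

The reason for introducing $\Theta_t$ is Galilei invariance. With $p_{\rm tot}=\sum_\alpha p_\alpha$, one has $e^{itH}Xe^{-itH}=X+tp_{\rm tot}/N$, so that $\sqrt N\Theta_t=(NX-tp_{\rm tot})\Psi_t$. Writing $\nabla_{\rm tot}=\sum_\alpha\nabla_\alpha$, we obtain for $t>0$

$$
\nabla_{\rm tot}|\Psi_t|^2=\frac2\tau\,\mathrm{Im}\big(\overline{\Psi_t}\,\Theta_t\big). \tag{16}
$$

We also need to know how far a single color can travel. Put $R=\|x_1\Psi_t\|$, so that $dR^2/dt=2\,\mathrm{Re}\langle x_1\Psi_t,p_1\Psi_t\rangle$. Since $Q_z$ is real, $\mathrm{Re}\langle x_1\Pi\Psi_t,p_1\Pi\Psi_t\rangle=0$. Hence

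$$
\tfrac12\,dR^2/dt=\mathrm{Re}\langle x_1\Psi_t,p_1\Pi^\perp\Psi_t\rangle+\mathrm{Re}\langle\Pi^\perp\Psi_t,x_1\cdot p_1\Pi\Psi_t\rangle .
$$

By (11), $\|x_1\cdot p_1\Pi\Psi_t\|\le C\|(1+|z|)\Psi_t\|\le C(1+R)$. With (15) this gives $dR^2/dt\le CN^{-1/2}(1+R)$, and so

$$
\|x_1\Psi_t\|+\|z\Psi_t\|\le C\ell,\qquad\|(X_A-X_B)\Psi_t\|\le C\ell/\sqrt N . \tag{17}
$$

The second bound follows from the exchangeability identity $\mathbb E|X_A-X_B|^2=\frac12(a^{-1}+b^{-1})\,\mathbb E|x_1-x_2|^2$.

The center $z$ can now be compared with $X_A$. For every bounded function $f(Y)$,

$$
\big|\langle\Omega,f\,(z-X_A)\Psi_t\rangle\big|\le C\|f\|_\infty\,\ell/\sqrt N . \tag{18}
$$

Indeed, by (17) we may replace $X_A$ by $X_B$, and by symmetry within $B$ we may then replace $X_B$ by $x_1$. Since $Q$ is even, $\Pi(x_1-z)\Pi=0$. Consequently

$$
\langle\Omega,f\,(x_1-z)\Psi_t\rangle=\langle\Pi^\perp\Omega,f\,(x_1-z)\Psi_t\rangle+\langle\Omega,f\,\Pi(x_1-z)\Pi^\perp\Psi_t\rangle .
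$$

The operator $\Pi(x_1-z)$ is bounded, so (15) and (17) prove (18).

The error $\ell/\sqrt N$ in (18) grows with time. We compensate for this by an integration by parts of the kind familiar from Malliavin calculus. Let $F$ be a real bounded function on $\mathbb R^3$ with bounded continuous gradient. Consider the two interpolations $Z_s=Z_0+sd$, $0\le s\le1$, given by

$$
(Z_0,d)=(X,\;X_A-X)\qquad\text{and}\qquad(Z_0,d)=(X_A,\;z-X_A).
$$

For both of them, $|\langle\Omega,d\,f(Z_s)\Psi_t\rangle|\le C\|f\|_\infty\ell/\sqrt N$ for all bounded $f$. For the first this follows from (17), since $X_A-X=(b/N)(X_A-X_B)$. For the second it is (18).

Under a common translation of all colors, $d$ is unchanged and $Z_s$ is translated. Thus $d\cdot(\nabla F)(Z_s)=\nabla_{\rm tot}\cdot[d\,F(Z_s)]$, and (16) gives

$$
\frac{\partial}{\partial s}\mathbb E\,F(Z_s)=\langle\Psi_t,d\cdot(\nabla F)(Z_s)\Psi_t\rangle=-\frac2\tau\,\mathrm{Im}\langle\Psi_t,F(Z_s)\,d\cdot\Theta_t\rangle .
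$$

The integration by parts needs derivatives only along common translations. It is legitimate because $d$ grows at most linearly, $\Psi_t\in H^1$ and $|x|\Psi_t\in L^2$. The middle expression is at most $C\|\nabla F\|_\infty\ell/\sqrt N$ in modulus, and the last is at most $C\|F\|_\infty\ell/(\tau\sqrt N)$. Using the former for $\tau\le1$ and the latter for $\tau\ge1$, we find for all $t$

$$
|\mathbb E\,F(z)-\mathbb E\,F(X)|\le CN^{-1/2}\big(\|F\|_\infty+\|\nabla F\|_\infty\big). \tag{19}
$$

The law of $X$ is known exactly: it is that of the observable $N^{-1}\sum_\alpha(x_\alpha+tp_\alpha)$ in the product state $\Psi_0$. Put $\Sigma^2=\|xQ\|^2/3+\sigma^2t^2$. The characteristic function of $\sqrt NX/\Sigma$ is $\varphi(\zeta/\sqrt N)^N$, where

$$
\varphi(\zeta)=\mathcal A(\zeta/\Sigma,\,t\zeta/\Sigma),\qquad\mathcal A(\zeta,\zeta')=\langle Q,e^{i(\zeta\cdot x+\zeta'\cdot p)}Q\rangle .
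$$

The function $\mathcal A$ is real, even and Schwartz. It has modulus less than one away from the origin, since nontrivial phase space translations have no eigenvectors. The pair $(1/\Sigma,t/\Sigma)$ stays on a fixed ellipse. Uniformly in $t$, therefore, $\varphi$ is Schwartz, $\varphi=1-|\zeta|^2/2+O(|\zeta|^4)$, and $\sup_{|\zeta|\ge\epsilon}|\varphi|<1$ for each $\epsilon>0$.

Fix a small $\epsilon$. For $|\zeta|\le\epsilon\sqrt N$, Taylor expansion of $\ln\varphi$ bounds $\varphi(\zeta/\sqrt N)^N-e^{-|\zeta|^2/2}$ and its first two derivatives by $CN^{-1}(1+|\zeta|)^6e^{-|\zeta|^2/4}$. On the complementary region their $L^2$ norms are exponentially small in $N$. In three dimensions $\|f\|_{L^1}\le C\|\hat f\|_{H^2}$. Hence the density of $X$ is within $C/N$ in $L^1$ of the centered Gaussian with variance $\Sigma^2/N=\sigma^2\tau^2+\|xQ\|^2/(3N)$ per component. Dropping the last term changes the Gaussian average of $F$ by at most $C\|\nabla F\|_\infty/\sqrt N$. With (19) we arrive at

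$$
\Big|\mathbb E\,F(z)-\int d\xi\,g(\xi)F(\sigma\tau\xi)\Big|\le CN^{-1/2}\big(\|F\|_\infty+\|\nabla F\|_\infty\big). \tag{20}
$$

We can now prove (5), which is trivial for $k>b$. For $k\le b$ we have $M_N^{(k)}=\mathbb E\,\gamma_Y^{(k)}$, where $\gamma_Y^{(k)}$ is the $k$ color marginal at fixed $Y$. Every density matrix $\gamma$ and unit vector $u$ satisfy

$$
\big\|\gamma-|u\rangle\langle u|\big\|_1\le2\sqrt{1-\langle u,\gamma u\rangle}. \tag{21}
$$

Since $1-P_z^{\otimes k}\le\sum_{\alpha\le k}P_{(\alpha)}^\perp$, Eqs. (21) and (15) give

$$
\big\|M_N^{(k)}-\mathbb E\,P_{z(Y)}^{\otimes k}\big\|_1\le2\sqrt k\,\|\Pi^\perp\Psi_t\|\le C\sqrt{k/N}.
$$

For a self-adjoint operator $O$ with $\|O\|\le1$, take $F(z)=\mathrm{Tr}\,OP_z^{\otimes k}$. Then $|F|\le1$, and $|\nabla F|\le2\sigma\sqrt{3k}$ because $\langle Q,\nabla Q\rangle=0$. Applying (20) and taking the supremum over $O$ completes the proof of (5).

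For (6), expand $P_z$ to second order in $z$. The linear term averages to zero, so $\|\Gamma_\tau-P_0\|_1\le C\min(\tau^2,1)$. Conversely,

$$
\|\Gamma_\tau-P_0\|_1\ge\int d\xi\,g(\xi)\big[1-\langle Q,Q_{\sigma\tau\xi}\rangle^2\big]\ge c\min(\tau^2,1).
$$

Eq. (7) follows from (5) by computing $\mathrm{Tr}\,\Gamma_\tau^2$.

For the upper bound in (8), take $K=p^2+x^2/\ell^2$. By (15) and (17), $\mathrm{Tr}\,KM_N\le C$. The Gibbs variational principle then gives

$$
S\le\mathrm{Tr}\,KM_N+\ln\mathrm{Tr}\,e^{-K}=\mathrm{Tr}\,KM_N-3\ln[2\sinh(1/\ell)]\le3\ln\ell+C .
$$

For the lower bound, Young's inequality gives $\int dz\,P_z\le\|Q\|_{L^1}^2$, whence $\|\Gamma_\tau\|\le\lambda:=C\ell^{-3}$. Let $E$ project on the eigenvalues of $M_N$ larger than $2\lambda$. Then $\mathrm{Tr}\,E\Gamma_\tau\le\frac12\mathrm{Tr}\,EM_N$, so (5) forces $\mathrm{Tr}\,EM_N\le CN^{-1/2}$. When $2\lambda<1$, the other eigenvalues contribute at least $(1-CN^{-1/2})\ln(1/2\lambda)$ to $S$. When $2\lambda\ge1$, $\ell$ is bounded and $S\ge0$ suffices. This proves (8).

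The sharpness of (5) comes from the current that a spreading ensemble must carry. Take $f=Q^2$ as a multiplication operator. By the Schwarz inequality, $\mathrm{Tr}f\Gamma_1<\mathrm{Tr}f\Gamma_0$. For large $N$, Eq. (5) therefore implies that at some time $t\le\sqrt N$,

$$
\Big|\frac d{dt}\mathrm{Tr}fM_N\Big|=|\mathrm{Tr}\,JM_N|\ge cN^{-1/2},\qquad J=\tfrac12(\nabla f\cdot p+p\cdot\nabla f).
$$

Split $J=J_<+J_>$ by inserting the cutoffs $|p|\le\Lambda$ and $|p|>\Lambda$ next to $p$. Both parts have zero expectation in real wave functions, $J_<$ is bounded, and $\sup_z\|J_>Q_z\|\le C/\Lambda$. Decomposing $\Psi_t=\Pi\Psi_t+\Pi^\perp\Psi_t$ and using (15) gives $|\mathrm{Tr}\,J_>M_N|\le C/(\Lambda\sqrt N)+C/N$. For a fixed large $\Lambda$ and large $N$ we thus have $|\mathrm{Tr}\,J_<M_N|\ge\frac c2N^{-1/2}$, whereas $\mathrm{Tr}\,J_<\Gamma_\tau=0$. This completes the proof of (A).

We turn to (B), which requires no knowledge of SN ground states. Energy conservation reads $\langle h_1\rangle-\frac12\langle W_{12}\rangle=\mathcal E(\phi)$. Hence, at all times,

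$$
\langle W_{12}\rangle\ge2\epsilon_b,\qquad\epsilon_b:=\inf\operatorname{spec}h-\mathcal E(\phi)>0 .
$$

The Coulomb and Newton terms in this energy are infinitesimally form bounded by the kinetic energy of color 1. That kinetic energy therefore stays bounded, and Hardy's inequality gives $\|W_{12}\Psi_t\|\le C$.

Let $\mathcal N$ be the event that some particle of color 1 lies within a distance $r$ of some particle of color 2. Choose $r$ so that $G(\sum_jm_j)^2/r\le\epsilon_b$. Outside $\mathcal N$ we have $W_{12}\le\epsilon_b$, so the Schwarz inequality gives

$$
\mathrm{Prob}_{M_N^{(2)}}(\mathcal N)\ge c_0>0\qquad\text{for all }N\text{ and }t. \tag{22}
$$

Each color separately, however, delocalizes. Let $\bar x$ be the mean center of mass position in $\phi$, and put $\mathcal K_t=\sum_{j,\alpha}[m_j(x_{j\alpha}-\bar x)-tp_{j\alpha}]$. Galilei invariance gives $\mathcal K_t\Psi_t=e^{-itH}\mathcal K_0\Psi_0$, whose norm is at most $C\sqrt N$. As in (16), with spins summed,

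$$
\nabla_{\rm tot}|\Psi_t|^2=\frac2t\,\mathrm{Im}\big(\overline{\Psi_t}\,\mathcal K_t\Psi_t\big).
$$

Integrate this over all positions except $x_{j1}$. By the Schwarz inequality, the probability density $\rho_j$ of that particle obeys $\|\nabla\sqrt{\rho_j}\|\le C/\tau$. Sobolev's inequality then gives $\|\rho_j\|_{L^3}\le C/\tau^2$. Every ball of radius $r$ thus has probability at most $C/\tau^2$, and

$$
\mathrm{Prob}_{M_N\otimes M_N}(\mathcal N)\le C/\tau^2 . \tag{23}
$$

Suppose that $M_N$ is at trace distance $\epsilon$ from a pure state $P$. By (21), $\|M_N^{(2)}-P\otimes P\|_1\le2\sqrt{2\epsilon}$, while $\|M_N\otimes M_N-P\otimes P\|_1\le2\epsilon$. Comparing (22) with (23) gives $c_0-C/\tau^2\le2\sqrt{2\epsilon}+2\epsilon$. For large $\tau$ this is the first bound in (9).

Finally, the mutual information of two colors is at most $2S$. It equals the relative entropy of $M_N^{(2)}$ with respect to $M_N\otimes M_N$, which cannot increase under the two-outcome measurement of $\mathcal N$. For large $\tau$, Eqs. (22) and (23) therefore give

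$$
2S\ge c_0\ln(\tau^2/C)-\ln2,
$$

which is the second bound in (9).

In summary, the loss of decoherence found in Ref. [3] results from taking $N\to\infty$ at fixed time. If instead $t/\sqrt N$ is held fixed, with time measured in units of $\hbar^3/G^2m^5$, the same limit yields the ensemble (4) of localized states. This is the picture proposed in Ref. [2] for two colors, here derived from the exact large $N$ dynamics. By (6), the SN prediction is correct exactly for $t=o(\sqrt N)$. By (9), no equation for a wave function can describe a bound body on longer time scales. The explicit ensemble has been obtained only for a structureless particle in its ground state. For other bound states, (9) is an upper limit on the duration of the SN regime, which may end earlier.

**References**

[1] S. De Filippo, arXiv:quant-ph/0104052.

[2] S. De Filippo, arXiv:gr-qc/0105013; see also S. De Filippo and F. Maimone, Phys. Rev. D **66**, 044018 (2002).

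[3] S. De Filippo, arXiv:gr-qc/0106057.

[4] L. Erdős and H.-T. Yau, Adv. Theor. Math. Phys. **5**, 1169 (2001).

[5] I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009).

[6] A. Knowles and P. Pickl, Commun. Math. Phys. **298**, 101 (2010).

[7] L. Chen, J. O. Lee and B. Schlein, J. Stat. Phys. **144**, 872 (2011).

[8] T. Paul and M. Pulvirenti, arXiv:1710.03618; L. Boßmann, S. Petrat, P. Pickl and A. Soffer, arXiv:1912.11004.

[9] C. Dietze and J. Lee, arXiv:2206.15279; P. T. Nam, S. Rademacher and A. Soffer, arXiv:2511.12748.

[10] Y. Lai and H. A. Haus, Phys. Rev. A **40**, 844 and 854 (1989); Y. Castin, arXiv:cond-mat/0105058.

[11] C. Conti, arXiv:2202.10741.

[12] M. Brooks and R. Seiringer, arXiv:2111.13864.

[13] C. Radin and B. Simon, J. Differential Equations **29**, 289 (1978).

[14] E. H. Lieb, Stud. Appl. Math. **57**, 93 (1977); V. Moroz and J. Van Schaftingen, J. Funct. Anal. **265**, 153 (2013).

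[15] D. Feliciangeli, S. Rademacher and R. Seiringer, arXiv:2009.06430.

[16] E. Lenzmann, Anal. PDE **2**, 1 (2009).

[17] J.-M. Lévy-Leblond, J. Math. Phys. **10**, 806 (1969).

[18] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **353**, 469 (2017).
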